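\documentclass[aip,jcp,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{bm}

\newcommand{\tobs}{t_{\text{obs}}}
\newcommand{\op}[1]{\hat{#1}}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\Heff}{\hat{H}_{\text{eff}}}
\newcommand{\cH}{\hat{\mathcal{H}}}
\newcommand{\cN}{\hat{\mathcal{N}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\rs}{\hat{\sigma}^{1/2}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\erfcx}{erfcx}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sampling rare quantum dynamics at arbitrary system-bath coupling with microscopically reversible jump trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct quantum jump trajectories for transition path sampling that obey detailed balance exactly and reproduce the dynamics of a system coupled to a harmonic bath to any prescribed accuracy. No weak coupling, Markovian or secular approximation is made for the system. The bath is replaced by a finite set of oscillators whose outgoing waves are removed by a thermal absorber, and the jump operators leave the Gibbs state of the interacting system and oscillators stationary. Every path has the same probability as its time reverse, so forward shooting, backward shooting and shifting moves are accepted according to their end points alone. For Ohmic, sub-Ohmic and super-Ohmic baths with an exponential cutoff $\omega_c$, we prove that $\mathcal{O}[(1+\beta\hbar\omega_c)\ln^2(\tobs/\varepsilon)]$ oscillators give the probability of every sequence of operations on the system, up to a time $\tobs$ and starting from correlated thermal states, with an error below $\varepsilon$. Rate constants from the reactive ensemble therefore match those of the exact quantum side-side correlation function to a fixed relative accuracy, with a number of oscillators that grows only as the squared logarithm of the reaction time. The results are analytical, and no simulations are reported.
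\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Activated tunneling and the transfer of charge and energy in condensed phases depend on fluctuations of the environment that leave little trace in the average dynamics. Transition path sampling (TPS)\cite{dellago2002} gives direct access to such fluctuations whenever there is an ensemble of trajectories to sample. Schile and Limmer\cite{schile2018} built one from the quantum jumps of a Lindblad equation, and used it to define reactive ensembles, committors and rate constants. They asked that the equation of motion be stochastic, completely positive and in detailed balance. They obtained these properties from the weak coupling, Markovian and secular approximations, applied in some cases in a polaron frame. In this paper, we show that all three properties can be kept exactly, at any coupling strength, while the error relative to the microscopic model is made as small as desired. The price is a set of auxiliary oscillators whose number grows as the squared logarithm of the inverse error. The logarithm matters for rare events, because a calculation is informative only if its error is below the exponentially small probability being computed.

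Later work on quantum path ensembles has relaxed the original approximations in several directions. Transition path theory has been developed for secular\cite{anderson2022} and partially secular\cite{anderson2024} jump dynamics, and TPS has been combined with time-reversible surface hopping.\cite{yang2026} Christie, Bolhuis and Limmer\cite{christie2024} sampled a stochastic Schr\"odinger equation for quantum Brownian motion, which is not microscopically reversible and departs from the Gibbs state at low temperature. Closest in aim to the present work, Pant \emph{et al.}\cite{pant2026} formulated TPS for non-Markovian quantum state diffusion, which is exact for Gaussian baths. Their moves resample the noise driving a trajectory from a fixed, factorized initial state. There is no time reversal, and, as they point out, the relation between different times along such a trajectory has no operational meaning.

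The literature on master equations shows the same division between reversibility and accuracy. Nonsecular Lindblad equations with Kubo--Martin--Schwinger (KMS) detailed balance have been derived at weak coupling.\cite{scandi2025,pei2026} The most accurate of these that we know of, due to Pei and Chen,\cite{pei2026} has an error of second order in the coupling, uniformly in time under a mixing assumption. Strong coupling can be treated by moving a reaction coordinate into the system,\cite{nazir2018} but the residual bath is then usually treated perturbatively. Damped pseudomodes are systematically improvable.\cite{tamascelli2018,nusseler2022} Their number can be polylogarithmic in the time and accuracy,\cite{thoenniss2024,huang2026} and they can be made completely positive.\cite{huang2025,muller2026} However, they generally violate detailed balance, even at weak coupling.\cite{kessing2026} To our knowledge, no previous construction combines exact detailed balance with a controlled error at arbitrary coupling and a polylogarithmic number of modes.

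Our construction has two ingredients. The first is the algebra of KMS-symmetric generators,\cite{fagnola2010} in the explicit form found for quantum Gibbs sampling,\cite{chen2023,ding2024} together with the time reversal of quantum operations.\cite{crooks2008} These tools enforce detailed balance, but in general they change the dynamics. The second ingredient, which is new, is a discretized bath on which they act without changing the dynamics of the system. It adapts the ideas of logarithmic discretization\cite{wilson1975} and absorbing potentials\cite{kosloff1986} to the constraint that detailed balance imposes on an absorber.

The paper proceeds as follows. Section~\ref{sec:theory} defines the jump dynamics, derives the path sampling moves and states the main result, Eq.~\eqref{eq:main}. The next three sections prove it. We divide the bath into frequency bands (Sec.~\ref{sec:modes}), represent each band by absorbing rings of oscillators (Sec.~\ref{sec:rings}), and bound the resulting error in path probabilities (Sec.~\ref{sec:error}). Section~\ref{sec:conclusion} discusses the scope and limitations of the result.

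\section{\label{sec:theory}Reversible Quantum Jump Path Ensembles}

In this section we formulate a path ensemble for a $d$-level system coupled to a harmonic bath at inverse temperature $\beta$. In units where $\hbar=\omega_c=1$,
\begin{equation}
\op H=\op H_S+\op H_B+\op s\otimes\op B,\qquad
\op H_B=\sum_k\omega_k\op a_k^\dagger\op a_k,\qquad
\op B=\sum_k c_k(\op a_k+\op a_k^\dagger).
\label{eq:ham}
\end{equation}
We assume time reversal symmetry, so that $\op H_S$ and $\op s$ are real symmetric matrices, and we normalize $\|\op s\|\le1$. The physical bath has a continuous spectral density $\cJ(\omega)=\sum_kc_k^2\delta(\omega-\omega_k)\ge0$. We assume that it is analytic in a sector around the positive axis, and that for some $\gamma>0$ and $0<\theta<\pi/2$,
\begin{equation}
|\cJ(\omega)|\le\eta\,|\omega|^\gamma e^{-\re\omega},\qquad |\arg\omega|\le\theta .
\label{eq:assume}
\end{equation}
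This includes $\cJ=\eta\omega^\gamma e^{-\omega}$, with or without Lorentzian resonances as factors. There is no restriction on the coupling strength $\eta$ or on the spectrum of $\op H_S$.

\subsection{Stochastic Wavefunctions with Detailed Balance}

From here on, $\op H$ denotes Eq.~\eqref{eq:ham} with a finite number $N$ of modes, whose frequencies and real couplings will be chosen later. It is real in the product of the system basis and the Fock basis, and transposes are taken in that basis. Let $E_0$ be its lowest eigenvalue and $\cH=\op H-E_0+1$. We keep the eigenstates with $\cH\le E$, denote the projector onto them by $\op\Pi$, and define $\op\sigma=\op\Pi e^{-\beta\op H}/\Tr\op\Pi e^{-\beta\op H}$.

For operators on this finite-dimensional subspace, we define a filter in a real eigenbasis of $\op H$,
\begin{equation}
[\cF(\op Y)]_{mn}=\frac{Y_{mn}}{1+e^{\beta(E_m-E_n)/2}} .
\label{eq:filter}
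\end{equation}
Comparing matrix elements shows that
\begin{equation}
\cF(\op Y)\rs=\rs\cF(\op Y^T)^T,\qquad \cF(\op Y)+\cF(\op Y^\dagger)^\dagger=\op Y .
\label{eq:filterid}
\end{equation}
Given a real positive semidefinite $N\times N$ matrix $G$, we introduce $N$ emission channels $\mu$ and their reverses $\bar\mu$,
\begin{equation}
\op X_\mu=\sum_k(G^{1/2})_{\mu k}\sqrt{2\coth(\beta\omega_k/4)}\;\op a_k,\qquad \op X_{\bar\mu}=\op X_\mu^T .
\label{eq:seeds}
\end{equation}
In what follows $\mu$ runs over all $2N$ channels, and the bar exchanges the members of a pair. The jump operators and the effective Hamiltonian are
\begin{equation}
\op L_\mu=\cF(\op\Pi\op X_\mu\op\Pi),\qquad
\op D=\sum_\mu\op L_\mu^\dagger\op L_\mu,\qquad
\Heff=\op\Pi\op H\op\Pi-i\cF(\op D).
\label{eq:jumps}
\end{equation}
The Hermitian part of $-i\cF(\op D)$ is the coherent correction of Refs.~\onlinecite{chen2023,ding2024}. By Eq.~\eqref{eq:filterid}, $i(\Heff-\Heff^\dagger)=\op D$, so
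\begin{equation}
\cL\op\rho=-i\Heff\op\rho+i\op\rho\Heff^\dagger+\sum_\mu\op L_\mu\op\rho\op L_\mu^\dagger
\label{eq:lindblad}
\end{equation}
is a Lindblad generator. We regard it as acting on the full Hilbert space, with $\op L_\mu$ and $\Heff$ vanishing outside the retained subspace. It is unravelled in the usual way.\cite{breuer2002} The normalized wavefunction $\ket{\psi_t}$ evolves under $\Heff$, and jumps in channel $\mu$ at the rate $\|\op L_\mu\psi_t\|^2$.

Since the $\op L_\mu$ and $\op D$ are real, Eq.~\eqref{eq:filterid} also gives
\begin{equation}
\op L_\mu\rs=\rs\op L_{\bar\mu}^T,\qquad \Heff\rs=\rs\Heff^T .
\label{eq:db}
\end{equation}
This is KMS detailed balance with time reversal.\cite{fagnola2010} It implies that the jump term of $\cL\op\sigma$ equals $\rs\op D\rs$ and that the other two terms sum to $-\rs\op D\rs$. The interacting Gibbs state is therefore exactly stationary.

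\subsection{Reactive Path Ensembles}

Let the reactant and product be defined by system projectors $\op h_A$ and $\op h_B$ that are diagonal in the system basis. We label product basis states by $\bm m$ and $\bm n$, and write $h_A(\bm m)\in\{0,1\}$ for the eigenvalues. A path consists of an initial label $\bm m$, a record $R$ of jumps $\mu_1,\dots,\mu_J$ at times $t_1<\dots<t_J$, and a final label $\bm n$. Its probability density is
\begin{align}
P[\bm m,R,\bm n]&=|\bra{\bm n}\op M_R\rs\ket{\bm m}|^2,\label{eq:path}\\
\op M_R&=e^{-i\Heff(\tobs-t_J)}\op L_{\mu_J}\cdots\op L_{\mu_1}e^{-i\Heff t_1}.\nonumber
\end{align}
This describes a jump trajectory that starts from the thermal wavefunction\cite{white2009} $\rs\ket{\bm m}$, chosen with probability $\bra{\bm m}\op\sigma\ket{\bm m}$, and ends with a measurement of $\bm n$.

The reversed record $\bar R$ has jumps $\bar\mu_j$ at times $\tobs-t_j$. Moving $\rs$ through $\op M_R$ with Eq.~\eqref{eq:db} gives $\op M_R\rs=\rs\op M_{\bar R}^T$, and hence
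\begin{equation}
P[\bm m,R,\bm n]=P[\bm n,\bar R,\bm m].
\label{eq:rev}
\end{equation}
Microscopic reversibility thus holds path by path, although the wavefunctions are coherent superpositions and jumps cannot be inverted.

The reactive ensemble has the weight $h_A(\bm m)P[\bm m,R,\bm n]h_B(\bm n)$, and can be sampled with three moves. A forward shot keeps $\bm m$ and the record up to a random time, and regenerates the rest with the equation of motion. A backward shot performs the same operation on the reversed path. It propagates $\rs\ket{\bm n}$ through the retained part of $\bar R$, continues stochastically, and measures a new $\bm m$. By Eq.~\eqref{eq:rev}, both moves draw the new segment from its exact conditional distribution under $P$.

A shifting move extends the trajectory beyond $\tobs$ and measures a new final label $\bm n'$. It then follows the reversed record from $\rs\ket{\bm n'}$ for a time $\tobs$, reaching a normalized state $\ket{\bar\psi}$, and measures a new initial label $\bm m'$. The joint probability of the old and new paths is the weight of the extended path from $\bm m$ to $\bm n'$, multiplied by $|\langle\bm n|\psi_{\tobs}\rangle|^2|\langle\bm m'|\bar\psi\rangle|^2$. By Eq.~\eqref{eq:rev}, this equals the joint probability for the opposite shift. If the two directions are attempted equally often, all three moves preserve the reactive ensemble when accepted with probability
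\begin{equation}
P_{\text{acc}}=h_A(\bm m')\,h_B(\bm n').
\end{equation}
Neither a path action nor a partition function has to be evaluated, and backward shots sample the correlated initial conditions.

Committors follow from the operators\cite{anderson2024} $\op Q_{A,B}(t)=e^{\cL^\dagger t}\op h_{A,B}$. The probability that a trajectory ends in $B$, given its past, is $\bra{\psi_t}\op Q_B(\tobs-t)\ket{\psi_t}$. By Eq.~\eqref{eq:rev}, the probability that it began in $A$, given its future, is the expectation of $\op Q_A(t)$ in the wavefunction of the reversed path at time $\tobs-t$. One equation of motion therefore supplies both committors.

\subsection{Rate Constants}

Summing Eq.~\eqref{eq:path} over paths of length $t$ gives the path partition functions
\begin{equation}
Z_{AB}(t)=\Tr\big[\op h_Be^{\cL t}(\rs\op h_A\rs)\big],\qquad Z_A=\Tr\op\sigma\op h_A .
\label{eq:zab}
\end{equation}
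Their ratio is a reversible work, which can be computed by umbrella sampling in $\bm n$.\cite{dellago2002,schile2018} We define the rate constant as its slope between two times $t<t'\le\tobs$ in the linear regime,
\begin{equation}
k_{AB}=\frac{Z_{AB}(t')-Z_{AB}(t)}{Z_A\,(t'-t)} .
\label{eq:rate}
\end{equation}
Equation~\eqref{eq:rev} gives $Z_{AB}=Z_{BA}$, so $k_{AB}/k_{BA}=Z_B/Z_A$ exactly. We use an asterisk for the corresponding quantities computed with the Gibbs state and unitary dynamics of the original, continuous bath. In particular, $Z^*_{AB}(t)$ is the side-side correlation function of Miller, Schwartz and Tromp,\cite{miller1983} whose slope defines the exact quantum rate.

Our main result applies to a larger class of quantities. Let $0\le\op h\le1$ be a system operator, and let $\mathcal E_1,\dots,\mathcal E_n$ be completely positive, trace-nonincreasing maps on the system, applied at times $0\le t_1\le\dots\le t_n\le\tobs$. The probability of this history is
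\begin{equation}
p=\Tr\big[\mathcal E_ne^{\cL(t_n-t_{n-1})}\cdots\mathcal E_1e^{\cL t_1}(\rs\op h\rs)\big].
\label{eq:history}
\end{equation}
Special cases are Eq.~\eqref{eq:zab}, the reduced equilibrium state, the yield after a vertical excitation from equilibrium, and the statistics of repeated measurements. For $0<\varepsilon<1$, let
\begin{equation}
\Lambda=(2+\eta+\|\op H_S\|)(\beta+\beta^{-1})(2+\tobs)/\varepsilon .
\end{equation}
\emph{Under Eq.~\eqref{eq:assume}, the modes, the matrix $G$ and the cutoff $E$ can be chosen so that, simultaneously for all such histories,}
\begin{equation}
|p-p^*|\le\varepsilon,\qquad N\le C(1+\beta)\ln^2\Lambda,\qquad \operatorname{rank}\op\Pi\le d\,\Lambda^{CN},
\label{eq:main}
\end{equation}
\emph{where $C$ depends only on $\gamma$ and $\theta$.} The bound does not depend on the number of operations $n$. Reversibility, Eq.~\eqref{eq:rev}, is exact for every $\varepsilon$.

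Equation~\eqref{eq:main} controls the relative error of a rate, however small the rate is. For $k^*_{AB}>0$ and $0<\varepsilon_r<1$, take $\varepsilon=\varepsilon_rk^*_{AB}Z_A^*(t'-t)/6$, or any smaller value. Since $0\le Z^*_{AB}\le Z^*_A$, the numerator and denominator of Eq.~\eqref{eq:rate} then have relative errors of at most $\varepsilon_r/3$ and $\varepsilon_r/6$, so
\begin{equation}
|k_{AB}/k^*_{AB}-1|\le\varepsilon_r .
\end{equation}
With the other parameters fixed, $N$ grows as $\ln^2(1/k^*_{AB})$. This remains true if $\tobs$ is as long as the reaction time itself. By comparison, undamped discretizations use a number of modes that grows linearly with $\tobs$.\cite{woods2015,huang2025}

\section{\label{sec:modes}Thermal Pseudomodes}

In this section, we identify what the modes must accomplish and divide the bath into bands that can be treated separately. Constants $C$ and $c$ are positive, depend at most on $\gamma$ and $\theta$, and may change from line to line. The construction has a large accuracy parameter $\ell$, which will finally be set to a multiple of $\ln\Lambda$. We write $u\lesssim v$ for $u\le(\ell\Lambda)^Cv$.

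\subsection{Correlation Functions of the Damped Modes}

It is useful to introduce a reference dynamics with no energy cutoff, in which $\cF$ is replaced by the filter $\cF_0$ built from $\op H_B$ alone. With $\zeta_k=\beta\omega_k/4$ and $S_k=\sinh2\zeta_k$, its emission and absorption operators $\cF_0(\op X_\mu)$ are
\begin{equation}
\op L^0_\mu=\sum_k(G^{1/2})_{\mu k}S_k^{-1/2}e^{\zeta_k}\op a_k,\qquad
\op L^0_{\bar\mu}=\sum_k(G^{1/2})_{\mu k}S_k^{-1/2}e^{-\zeta_k}\op a_k^\dagger .
\end{equation}
Its effective Hamiltonian is $\Heff^0=\op H-i\cF_0(\op D^0)$, where $\op D^0=\sum_\mu\op L_\mu^{0\dagger}\op L^0_\mu$. The reference generator has the form $\cL^0=-i[\op H_S+\op s\op B,\cdot]+\cL_B$, where $\cL_B$ is quadratic and acts only on the modes. By the argument following Eq.~\eqref{eq:db}, $\cL_B$ preserves the Gibbs state $\op\sigma_B$ of $\op H_B$.

Let $\Gamma_{kl}=G_{kl}/\sqrt{S_kS_l}$. Up to a constant, $\op D^0=2\sum_{kl}\Gamma_{kl}\cosh(\zeta_k+\zeta_l)\op a_k^\dagger\op a_l$, and $\cF_0$ multiplies $\op a_k^\dagger\op a_l$ by $[1-\tanh(\zeta_k-\zeta_l)]/2$. The dissipator and the coherent correction therefore add to $\cL_B^\dagger\op a_k$ the term
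\begin{equation}
-\sum_l\Gamma_{kl}\big[\sinh(\zeta_k+\zeta_l)-\cosh(\zeta_k+\zeta_l)\tanh(\zeta_k-\zeta_l)\big]\op a_l
=-\sum_l\frac{\Gamma_{kl}S_l}{\cosh(\zeta_k-\zeta_l)}\,\op a_l .
\end{equation}
In terms of the diagonal matrices $\Omega=\mathrm{diag}(\omega_k)$ and $S=\mathrm{diag}(S_k)$,
\begin{equation}
\cL_B^\dagger\op{\bm a}=-S^{-1/2}(i\Omega+V)S^{1/2}\op{\bm a},\qquad V_{kl}=G_{kl}\sech(\zeta_k-\zeta_l).
\label{eq:drift}
\end{equation}

Because the initial state is correlated, we need the bath correlation function at both real and imaginary times. For $t\ge0$ and $|\alpha|\le\beta/2$ we define
\begin{equation}
\cC(t,\alpha)=\Tr\big[\op B\,e^{\cL_Bt}\big(\op\sigma_B^{1/2-\alpha/\beta}\op B\op\sigma_B^{1/2+\alpha/\beta}\big)\big].
\label{eq:corr}
\end{equation}
Setting $\varphi_k=c_k/\sqrt{2S_k}$, and using Eq.~\eqref{eq:drift} with the thermal occupation numbers, gives
\begin{equation}
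\cC(t,\alpha)=\Phi(t,\alpha)+\overline{\Phi(t,-\alpha)},\qquad
\Phi(t,\alpha)=\varphi^Te^{-(i\Omega+V)t}e^{\alpha\Omega}\varphi .
\label{eq:phi}
\end{equation}
The correlation function $\cC^*$ of the physical bath has the same form, with
\begin{equation}
\Phi^*(t,\alpha)=\int_0^\infty d\omega\,\frac{\cJ(\omega)}{2\sinh(\beta\omega/2)}\,e^{(\alpha-it)\omega}.
\label{eq:phistar}
\end{equation}

We will construct modes that meet two requirements,
\begin{align}
|\cC(t,\alpha)-\cC^*(t,\alpha)|&\le\frac{\varepsilon}{2(\beta+2\tobs)^2},&&0\le t\le\tobs,\quad|\alpha|\le\beta/2,\label{eq:R1}\\
\|G^{1/2}e^{(\alpha-it)\Omega}\varphi\|&\lesssim e^{-c\ell},&&|t|\le\beta\ell,\quad\alpha=\pm\beta/4.\label{eq:R2}
\end{align}
The first says that the damped modes imitate the bath. The second says that a signal from the system takes many thermal times to reach the damped region. Since the filter looks only about one thermal time ahead, this will make $\cF$ and $\cF_0$ nearly interchangeable.

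\subsection{Frequency Bands}

We use windows with Gaussian edges,
\begin{equation}
\Theta_{a,w}(z)=\frac1{\sqrt\pi\,w}\int_{-a}^ae^{-(z-u)^2/w^2}du .
\end{equation}
They are entire functions and lie between 0 and 1 on the real axis. From $\erfc x\le e^{-x^2}$ for $x\ge0$, and with $u_+=\max(u,0)$,
\begin{equation}
|\Theta_{a,w}(z)|\le e^{[(\im z)^2-(|\re z|-a)_+^2]/w^2},\qquad
1-\Theta_{a,w}(x)\le e^{-(a-|x|)^2/w^2}\quad(|x|\le a).
\label{eq:window}
\end{equation}

Let $\kappa=(\sin\theta)/200$, and for each integer $j$ let $y_j(\omega)=(\ln\omega+\beta\omega)/\kappa-j$. The functions $\chi_j(\omega)=\Theta_{1/2,\,\ell^{-1/2}}(y_j(\omega))$ sum to one for $\omega>0$. Band $j$ has its center $\nu$ at the zero of $y_j$, and has the width
\begin{equation}
b=\frac{\kappa\nu}{1+\beta\nu}.
\end{equation}
The bands are thus logarithmic below the thermal frequency and uniform above it. Put $\omega=\nu+bx$. The complex disk $|x|\le20$ lies in the sector of Eq.~\eqref{eq:assume}, and on it $|\omega-\nu|\le\min(\nu,\beta^{-1})/10$. It follows that $|dy_j/dx-1|\le1/9$ on the disk, and that $|\sinh(\beta\omega/2)|$ is within a factor of two of $\sinh(\beta\nu/2)$. For a suitable $\eta'=C\eta$, the function
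\begin{equation}
f(x)=\chi_j(\omega)\,\frac{\cJ(\omega)\sinh(\beta\nu/2)}{\eta'\sinh(\beta\omega/2)}
\label{eq:f}
\end{equation}
therefore satisfies $|f|\le|\chi_j|$ there. By Eq.~\eqref{eq:window}, $|f|\le e^{A\ell}$ on the disk, with an absolute constant $A\ge1$. For real $x$ in the disk, $0\le f\le1$, and $f\le e^{-\ell}$ when $|x|\ge2$.

We keep the bands with $\omega_-\le\nu\le\omega_+$, where $\omega_-=\Lambda^{-C_0}$ and $\omega_+=C_0\ln\Lambda$, and restrict each to $|x|\le20$. For $2\omega_-\le\omega\le\omega_+/2$, every band with $|y_j(\omega)|\le17$ is kept and contains $\omega$, so the omitted $\chi_j$ sum to at most $e^{-\ell}$. The remaining frequencies contribute at most
\begin{equation}
\int_{\omega\notin[2\omega_-,\,\omega_+/2]}\cJ(\omega)\coth\frac{\beta\omega}2\,d\omega
\le C\eta(1+\beta^{-1})\big(\omega_-^\gamma+e^{-\omega_+/4}\big)
\label{eq:tails}
\end{equation}
to $\cC^*$. We fix $C_0$, depending only on $\gamma$, so that this is at most half the tolerance in Eq.~\eqref{eq:R1}. The number of bands is then at most $C(1+\beta)\ln\Lambda$.

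The couplings involve a square root of $f$, and must be localized in both frequency and time. We achieve this by writing $f$ as a sum of two squares. Let $m$ be the smallest even integer with $4e^{A\ell}2^{-m}\le e^{-\ell}$, so that $\ell\le m\le C\ell$. Let $T$ be the Taylor polynomial of $f$ of degree $m-1$, and set $q(x)=T(x)+2e^{A\ell}(x/10)^m$. The $n$th Taylor coefficient is at most $e^{A\ell}20^{-n}$. The added term thus dominates $|f-T|$ for $|x|\le10$, and dominates $|T|$ for $|x|\ge10$. For real $x$ this gives
\begin{equation}
0\le q(x)-f(x)\mathbf 1_{|x|\le10}\le e^{-\ell}(|x|/5)^m .
\label{eq:q}
\end{equation}
A nonnegative polynomial is a sum of squares, $q=q_1^2+q_2^2$, of two real polynomials of degree at most $m/2$. We define $\phi_{1,2}=q_{1,2}\,\Theta_{3,\,m^{-1/2}}$. Equations~\eqref{eq:window} and \eqref{eq:q} show that $|\phi_1^2+\phi_2^2-f|\le Ce^{-\ell}$ on $[-20,20]$. They also show that each $\phi=\phi_{1,2}$ is bounded by $C$ on the real axis, with
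\begin{equation}
|\phi(x)|\le Ce^{-\ell/2-2|x|}\quad(|x|\ge2),\qquad
|\phi(z)|\le e^{C\ell-2|\re z|}\quad(|\im z|\le1).
\label{eq:phibounds}
\end{equation}
The first bound uses $(|x|-3)^2\ge4|x|/5$ for $|x|\ge5$. The second uses Bernstein's inequality $|q_{1,2}(z)|\le\sqrt2(1+2|z|)^{m/2}$, which applies because $q\le2$ on $[-1,1]$.

\section{\label{sec:rings}Absorbing Rings}

In this section, we represent each function $\phi$ by $\mathcal O(\ell)$ damped modes. Equally spaced frequencies are the Fourier modes of a ring, around which waves travel in one direction at a fixed speed. The system couples near one point of the ring and the absorber occupies the far side. Because the waves cannot turn around, the absorber does not reflect them.

We first measure frequencies from $\nu$ in units of $b$, and times in units of $1/b$. Then $\beta$ becomes $\tilde\beta=\beta b\le1$, and $|\alpha|\le1$. Powers of $\ell$ are absorbed into $\mathcal O(e^{-c\ell})$. The profile of the coupling is
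\begin{equation}
\tilde\phi_\alpha(\tau)=\frac1{\sqrt{2\pi}}\int\phi(x)e^{\alpha x+ix\tau}dx .
\end{equation}
It is bounded by $C$, and shifting the contour to $\im x=\pm1$ bounds it by $e^{C\ell-|\tau|}$. We can therefore fix a constant multiple $r\ge\ell$ of $\ell$ such that
\begin{equation}
|\tilde\phi_\alpha(\tau)|\le Ce^{-|\tau|/2}\qquad(|\tau|\ge r/2).
\label{eq:local}
\end{equation}
The ring is $|\tau|\le4r$. Its modes are $x_k=k\delta$ with $\delta=\pi/4r$, and we keep those with $|x_k|\le4$. We write $\mathsf x=\mathrm{diag}(x_k)$, and $\bm\phi$ for the vector with entries $\sqrt\delta\,\phi(x_k)$.

\subsection{The Absorbing Potential}

The hyperbolic secant in Eq.~\eqref{eq:drift} restricts the absorber to be a nonnegative function smoothed over a thermal time. We choose a convenient potential and undo the smoothing by analytic continuation. Let
\begin{equation}
v(z)=-\frac d{dz}\ln\erfc\xi=\frac2{\sqrt{\pi r}\,\erfcx\xi},\qquad \xi=\xi'+i\xi''=\frac{z-2r}{\sqrt r},
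\end{equation}
where $\erfcx\xi=e^{\xi^2}\erfc\xi=(2/\sqrt\pi)\int_0^\infty e^{-u^2-2\xi u}du$. Consider the strip $|\im z|\le1/4$, in which $|\xi''|\le1/(4\sqrt r)$. For $\xi'\ge0$, the inequality $\cos2\xi''u\ge1-2\xi''^2u^2$ gives
\begin{equation}
\re\erfcx\xi\ge(1-\xi''^2)\erfcx\xi'\ge\frac c{1+\xi'} .
\end{equation}
For $\xi'<0$ we use $\erfcx\xi=2e^{\xi^2}-\erfcx(-\xi)$, whose last term has modulus at most one. This gives $|\erfcx\xi|\ge e^{\xi'^2}/2$. If also $\xi'\ge-\sqrt r$, it gives $\re\erfcx\xi\ge2e^{-1/16}\cos(1/2)-1>0$. Hence $v$ is analytic in the strip and satisfies $|v|\le C(1+|z|/r)$. Moreover, $|v|\le Ce^{-r}$ for $\re z\le r$, and $\re v\ge0$ for $\re z\ge r$.

We define an even, bounded, nonnegative function $g$ of period $8r$ by $g(\tau)=0$ for $|\tau|<r$ and $g(\tau)=\re v(|\tau|+i\tilde\beta/4)$ for $r\le|\tau|\le4r$. We then take
\begin{equation}
G_{kl}=\frac1{8r}\int_{-4r}^{4r}g(\tau)e^{-i(x_k-x_l)\tau}d\tau ,
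\label{eq:G}
\end{equation}
which is real and positive semidefinite. The kernel $K(\tau)=(2/\tilde\beta)\sech(2\pi\tau/\tilde\beta)$ has the Fourier transform $\sech(\tilde\beta x/4)$. The matrix $V$ of Eq.~\eqref{eq:drift} thus represents multiplication by $V(\tau)=(K*g)(\tau)\ge0$. In particular, $V$ is positive semidefinite and $\|V\|\le C$.

Since $v$ is real on the real axis, the Poisson formula for the strip $|\im z|\le\tilde\beta/4$ reads $v=K*\re v(\cdot+i\tilde\beta/4)$. The functions $g$ and $\re v(\cdot+i\tilde\beta/4)$ differ by at most $Ce^{-r}$ on $[-r,4r]$. The exponential decay of $K$ then gives
\begin{equation}
|V(\tau)-v(\tau)|\le Cre^{-r}\qquad(-r/2\le\tau\le3r).
\label{eq:Vv}
\end{equation}

\subsection{Propagation on the Ring}

Let $F=\Theta_{2r,\sqrt r}$, and consider on the whole line, for $t\ge0$, the wave
\begin{equation}
W(\tau,t)=F(\tau)\,\tilde\phi_\alpha(\tau-t).
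\end{equation}
It satisfies $(\partial_t+\partial_\tau+V)W=(F'+VF)\,\tilde\phi_\alpha(\tau-t)$, and the right-hand side is small everywhere. On $[-r/2,3r]$, $F$ and $F'$ agree with $\frac12\erfc\xi$ and its derivative to within $Ce^{-r}$, so Eq.~\eqref{eq:Vv} applies. For $\tau>3r$, both $F$ and $|F'|$ are below $Ce^{-(\tau-2r)}$. For $\tau<-r/2$, Eq.~\eqref{eq:local} applies. The right-hand side therefore has $L^1$ norm $\mathcal O(e^{-c\ell})$, uniformly in $t$.

We sample the Fourier transform of the wave at all integers $k$,
\begin{equation}
W_k(t)=\sqrt{\frac\delta{2\pi}}\int W(\tau,t)e^{-ix_k\tau}d\tau .
\end{equation}
Because $V(\tau)$ is periodic, these samples obey $\dot W_k=-ix_kW_k-\sum_{l\in\mathbb Z}V_{kl}W_l+\mathcal O(e^{-c\ell})$. The discarded modes are barely excited. Indeed, $W_k$ is a convolution of $\phi(x)e^{(\alpha-it)x}$ with the transform of $F$, and the latter is bounded by $4re^{-rx^2/4}$. Splitting the convolution at $|x|=|x_k|/2$ and using Eq.~\eqref{eq:phibounds} gives
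\begin{equation}
|W_k(t)|\le Cr\,e^{-\ell/2-|x_k|/2}\qquad(|x_k|>4).
\label{eq:outside}
\end{equation}
The vector $\bm W$ of retained modes thus obeys $\dot{\bm W}=-(i\mathsf x+V)\bm W+\mathcal O(e^{-c\ell})$ in norm. Initially $\bm W=e^{\alpha\mathsf x}\bm\phi+\mathcal O(e^{-c\ell})$, since $(1-F)\tilde\phi_\alpha$ is small in $L^1$ by Eqs.~\eqref{eq:window} and \eqref{eq:local}. As $e^{-(i\mathsf x+V)t}$ is a contraction,
\begin{equation}
\|e^{-(i\mathsf x+V)t}e^{\alpha\mathsf x}\bm\phi-\bm W(t)\|=(1+t)\,\mathcal O(e^{-c\ell}).
\end{equation}

To evaluate $\bm\phi^T\bm W$, we extend the sum to all $k$ using Eq.~\eqref{eq:outside}, and apply Poisson summation. The result is
\begin{equation}
\bm\phi^T\bm W=\int\tilde\phi_\alpha(\tau-t)\,F(\tau)\sum_{n\in\mathbb Z}\overline{\tilde\phi_0(\tau+8rn)}\,d\tau+\mathcal O(e^{-c\ell}).
\end{equation}
By Eqs.~\eqref{eq:window} and \eqref{eq:local}, the product of $F$ and the periodic sum differs from its $n=0$ term with $F=1$ by $\mathcal O(e^{-c\ell})$ in $L^1$. Plancherel's theorem and $\|\bm\phi\|\le C$ then yield
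\begin{equation}
\bm\phi^Te^{-(i\mathsf x+V)t}e^{\alpha\mathsf x}\bm\phi=\int\phi(x)^2e^{(\alpha-it)x}dx+(1+t)\,\mathcal O(e^{-c\ell}).
\label{eq:ring1}
\end{equation}
Similarly, Eq.~\eqref{eq:G}, Eq.~\eqref{eq:phibounds} and Poisson summation give, for $|t|\le r/2$,
\begin{equation}
\|G^{1/2}e^{(\alpha-it)\mathsf x}\bm\phi\|^2
=\int_{-4r}^{4r}g(\tau)\Big|\sum_n\tilde\phi_\alpha(\tau-t+8rn)+\mathcal O(e^{-c\ell})\Big|^2d\tau=\mathcal O(e^{-c\ell}).
\label{eq:ring2}
\end{equation}
The last step holds because every argument of $\tilde\phi_\alpha$ is at least $r/2$ in magnitude on the support of $g$.

We now restore the original units. Each band contributes two rings, one for each of $\phi_1$ and $\phi_2$, with
\begin{equation}
\omega_k=\nu+bx_k,\qquad
c_k=\left[\frac{b\,\eta'\delta\,\sinh(\beta\omega_k/2)}{\sinh(\beta\nu/2)}\right]^{1/2}\phi(x_k).
\label{eq:params}
\end{equation}
The full matrix $G$ is block diagonal, and the block of each ring is $b$ times Eq.~\eqref{eq:G}. The contribution of a ring to $\Phi$ is Eq.~\eqref{eq:ring1}, evaluated at $bt$ and $b\alpha$, multiplied by $b\eta'e^{(\alpha-it)\nu}/[2\sinh(\beta\nu/2)]$. This factor has modulus at most $\kappa\eta'/\beta\lesssim1$.

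By Eq.~\eqref{eq:f}, the two rings of band $j$ therefore reproduce Eq.~\eqref{eq:phistar} with $\cJ$ replaced by $\chi_j\cJ$, up to an error $\lesssim e^{-c\ell}$. Summing over bands and adding Eq.~\eqref{eq:tails} proves Eq.~\eqref{eq:R1}, once $\ell$ is a sufficiently large multiple of $\ln\Lambda$. Since $r/2b\ge\beta\ell$, Eq.~\eqref{eq:ring2} proves Eq.~\eqref{eq:R2}. We also record that
\begin{equation}
N\le C(1+\beta)\,\ell\ln\Lambda,\qquad \omega_k,\ \omega_k^{-1},\ |c_k|,\ \|G\|,\ \|e^{\pm\beta\Omega/4}\varphi\|\lesssim1 .
\label{eq:sizes}
\end{equation}

\section{\label{sec:error}Evaluation of the Error}

In this section, we complete the proof of Eq.~\eqref{eq:main}. Let $p^0$ be the probability in Eq.~\eqref{eq:history}, computed with the reference generator $\cL^0$ and the untruncated Gibbs state $\op\sigma_\infty$ of $\op H$. We show that $p^0$ is within $\varepsilon/2$ of both $p^*$ and $p$.

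\subsection{Replacing the Bath}

Bounds on real-time observables in terms of errors in the bath correlation function are known.\cite{mascherpa2017,liu2024,huang2024} We need a version that allows correlated initial states and arbitrary operations. Consider two finite baths, each either undamped or damped by a generator of the form $\cL_B$. Suppose their correlation functions differ by at most $\Delta$ for $t\le\tobs$ and $|\alpha|\le\beta/2$. Couple the system to both through $\sqrt{1-\vartheta}\,\op B_1+\sqrt\vartheta\,\op B_2$, with $0\le\vartheta\le1$. The history then has the probability $\mathcal W_\vartheta/\mathcal Z_\vartheta$. Here $\mathcal W_\vartheta$ is Eq.~\eqref{eq:history} with unnormalized Boltzmann operators, $\mathcal Z_\vartheta$ is the partition function, and $0\le\mathcal W_\vartheta\le\mathcal Z_\vartheta$.

We expand $\mathcal W_\vartheta$ in the coupling. Each term contains insertions of the coupling on a contour of length at most $\beta+2\tobs$, made of the two Boltzmann factors and the left and right sides of the real-time evolution. The bath states and the bath dynamics are Gaussian, so Wick's theorem applies.\cite{tamascelli2018} Each pair of insertions contributes a value of $(1-\vartheta)\cC_1+\vartheta\,\cC_2$. Pairs on the real-time branches have $\alpha=\pm\beta/2$, pairs on the imaginary-time branch have $t=0$, and mixed pairs involve the general form of Eq.~\eqref{eq:corr}. The term of order $2n$ is bounded by a constant to the power $n$ times $(2n-1)!!/(2n)!$, so the series can be differentiated in $\vartheta$ term by term.

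Differentiation replaces one pair by $\cC_2-\cC_1$. The sum over all the other insertions is again $\mathcal W_\vartheta$, now with two additional factors of $\op s$ on the contour. This sum is at most $\mathcal Z_\vartheta$ in magnitude. To see this, note that H\"older's inequality bounds the trace norm of the imaginary-time part by $\mathcal Z_\vartheta$, because the imaginary times add up to $\beta$ and $\|\op s\|,\|\op h\|\le1$. The real-time propagators, the maps $\mathcal E_i$, and multiplication by $\op s$ cannot increase the trace norm. Integrating over the positions of the pair gives
\begin{equation}
|\partial_\vartheta\mathcal W_\vartheta|\le\tfrac12\Delta(\beta+2\tobs)^2\mathcal Z_\vartheta,\qquad
|\partial_\vartheta\mathcal Z_\vartheta|\le\tfrac12\Delta\beta^2\mathcal Z_\vartheta .
\end{equation}
The probabilities for the two baths therefore differ by at most $\Delta(\beta+2\tobs)^2$. In particular, they converge along any sequence of finite undamped baths whose correlation functions converge uniformly to $\cC^*$, and this limit defines $p^*$. Equation~\eqref{eq:R1} now gives $|p^0-p^*|\le\varepsilon/2$.

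\subsection{Enforcing Detailed Balance}

To compare $\cL$ with $\cL^0$, we first bound the energy of the reference dynamics. Let $\cN=1+\sum_k\op a_k^\dagger\op a_k$. For integers $1\le j\le4$, the operator $\cH^j-\op H_B^j$ is a polynomial of degree at most $2j-1$ in the ladder operators, with coefficients $\lesssim1$. Equation~\eqref{eq:sizes} then gives $\|\cH^j\psi\|\lesssim\|\cN^j\psi\|$ and $\|\cN^j\psi\|\lesssim\|\cH^j\psi\|+\|\cN^{j-1/2}\psi\|$. The last term can be absorbed by Young's inequality, so the two norms are equivalent. It follows that
\begin{equation}
\|\cH^j\,\op Y\,\cH^{-j-1}\|\lesssim1\qquad(0\le j\le3)
\label{eq:scale}
\end{equation}
for every polynomial $\op Y$ of degree at most two with coefficients $\lesssim1$. This includes $\op L^0_\mu$, its adjoint and its free evolution, and $\Heff^0$.

Completing the square gives $\op H\ge\op H_B/2-\lambda$, where $\lambda=\|\op H_S\|+2\sum_kc_k^2/\omega_k\lesssim1$. The variational bound gives $\Tr e^{-\beta\op H}\ge d\,e^{-\beta\lambda}\Tr e^{-\beta\op H_B}$, with the last trace taken over the modes. Together these imply $\Tr[\op\sigma_\infty e^{\beta(\op H-E_0)/2}]\le4^Ne^{2\beta\lambda}$, and hence $\Tr[\cH^8\op\sigma_\infty]\lesssim1$. The same bound holds for the initial state, since $\op\sigma_\infty^{1/2}\op h\op\sigma_\infty^{1/2}\le\op\sigma_\infty$.

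Under $\cL^0$ the ladder operators obey linear equations with Gaussian noise and a bounded force, so their moments stay finite. To bound them, let $\op Q=\sum_kw_k\op a_k^\dagger\op a_k$, where $w_k=S_k/\sinh(\beta\nu/2)\in[1/2,2]$ and $\nu$ is the center of the band containing mode $k$. Consider the normally ordered power $:\!\op Q^8\!:$. The drift in Eq.~\eqref{eq:drift} cannot increase its expectation value, because $V$ is block diagonal and positive semidefinite. The noise and the coupling to the system contribute polynomials of degree at most 15, with coefficients $\lesssim1$. Thus $u=1+\langle:\!\op Q^8\!:\rangle$ obeys $\dot u\lesssim u^{15/16}$, and $u^{1/16}$ grows at most linearly in time. The maps $\mathcal E_i$ act only on the system and cannot increase $u$. The reference state therefore satisfies
\begin{equation}
\Tr[\cH^8\op\rho^0(t)]\lesssim1\qquad(t\le\tobs).
\label{eq:moments}
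\end{equation}

We next compare the filters. The identity $\tanh(\beta\omega/4)=(4/\beta)\int_0^\infty dt\,\sin\omega t/\sinh(2\pi t/\beta)$ turns Eq.~\eqref{eq:filter} into
\begin{equation}
\cF(\op Y)=\frac{\op Y}2+\frac i\beta\int_0^\infty\frac{\op Y(t)-\op Y(-t)}{\sinh(2\pi t/\beta)}\,dt,\qquad \op Y(t)=e^{i\op Ht}\op Ye^{-i\op Ht}.
\label{eq:timefilter}
\end{equation}
On the retained subspace $\|\op Y(t)-\op Y(-t)\|\le2Et\|\op Y\|$, so $\|\cF(\op Y)\|\le(1+\beta E)\|\op Y\|$. The same integral represents $\cF_0$, with the free evolution $\op Y_0(t)$ generated by $\op H_B$. For an operator on the modes, the two evolutions are related by
\begin{equation}
\op Y(t)-\op Y_0(t)=i\int_0^te^{i\op Ht'}\,\op s\,[\op B,\op Y_0(t-t')]\,e^{-i\op Ht'}dt' .
\label{eq:duhamel}
\end{equation}

If $\op Y$ is $\op X_\mu$ or $\op L^0_\mu$, the commutator $[\op B,\op Y_0(t)]$ is a number. For an emission channel,
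\begin{equation}
[\op X_{\mu,0}(t),\op B]=\sqrt2\sum_\pm\big(G^{1/2}e^{(\pm\beta/4-it)\Omega}\varphi\big)_\mu ,
\end{equation}
and the other cases consist of one or both of these terms, up to sign and conjugation. By Eqs.~\eqref{eq:R2} and \eqref{eq:sizes}, these numbers are $\lesssim e^{-c\ell}$ for $|t|\le\beta\ell$, and $\lesssim1$ at all times. If $\op Y=\op D^0$, the commutator is a sum of such numbers multiplied by freely evolved jump operators or their adjoints, whose norms on the retained subspace are $\lesssim E$. We insert Eq.~\eqref{eq:duhamel} into Eq.~\eqref{eq:timefilter} and split the integral at $t=\beta\ell$, beyond which the kernel is exponentially small. This gives
\begin{equation}
\|\op L_\mu-\op\Pi\op L^0_\mu\op\Pi\|\lesssim e^{-c\ell},\qquad
\|\cF(\op\Pi\op D^0\op\Pi)-\op\Pi\cF_0(\op D^0)\op\Pi\|\lesssim Ee^{-c\ell}.
\label{eq:close}
\end{equation}

The first of these bounds shows that $\op D-\op\Pi\op D^0\op\Pi$ equals $-\sum_\mu\op\Pi\op L_\mu^{0\dagger}(1-\op\Pi)\op L^0_\mu\op\Pi$, up to an operator of norm $\lesssim Ee^{-c\ell}$. By Eq.~\eqref{eq:scale},
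\begin{equation}
\|\op L_\mu^{0\dagger}(1-\op\Pi)\op L^0_\mu\cH^{-4}\|\le\|\op L_\mu^{0\dagger}\cH^{-1}\|\,\|\cH^{-2}(1-\op\Pi)\|\,\|\cH^3\op L^0_\mu\cH^{-4}\|\lesssim E^{-2}.
\end{equation}
The filter commutes with right multiplication by $\cH^{-4}$, so
\begin{equation}
\|[\cF(\op D)-\op\Pi\cF_0(\op D^0)\op\Pi]\cH^{-4}\|\lesssim E^2e^{-c\ell}+E^{-1}.
\end{equation}
We choose $E=e^{c\ell/3}$. Equation~\eqref{eq:scale} also gives $\|(\op Y-\op\Pi\op Y\op\Pi)\cH^{-4}\|\lesssim E^{-1}$ for $\op Y=\op L^0_\mu$ and $\op Y=\Heff^0$. Altogether,
\begin{equation}
\|(\op L_\mu-\op L^0_\mu)\cH^{-4}\|+\|(\Heff-\Heff^0)\cH^{-4}\|\lesssim E^{-1}.
\end{equation}
Substituting into Eq.~\eqref{eq:lindblad}, we obtain $\|(\cL-\cL^0)\op\rho\|_1\lesssim E^{-1}\Tr[\cH^8\op\rho]$ for $\op\rho\ge0$.

The initial states are close as well. In the Hilbert--Schmidt norm,
\begin{equation}
\|\rs-\op\sigma_\infty^{1/2}\|_2^2\le2\Tr[(1-\op\Pi)\op\sigma_\infty]\lesssim E^{-2},
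\end{equation}
so they differ by $\lesssim E^{-1}$ in trace norm. Since $e^{\cL t}$ and the $\mathcal E_i$ are contractions in that norm, Duhamel's formula and Eq.~\eqref{eq:moments} give
\begin{equation}
|p-p^0|\le\|\op\rho(0)-\op\rho^0(0)\|_1+\int_0^{t_n}\|(\cL-\cL^0)\op\rho^0(t)\|_1\,dt\le(\ell\Lambda)^Ce^{-c\ell/3}.
\end{equation}
The constants here do not depend on $\ell$. Taking $\ell$ to be a sufficiently large constant multiple of $\ln\Lambda$ makes the right-hand side smaller than $\varepsilon/2$, which proves the first part of Eq.~\eqref{eq:main}. The bound on $N$ is then Eq.~\eqref{eq:sizes}. Finally, $E\le\Lambda^C$ and $\op H\ge\op H_B/2-\lambda$. By the min-max principle, the rank of $\op\Pi$ is at most $d$ times the number of Fock states with energy below $2(E+2\lambda)$, and this number is at most $\Lambda^{CN}$.

\section{\label{sec:conclusion}Conclusion}

We have shown that the properties on which quantum jump path sampling relies do not require weak coupling, a memoryless bath or the secular approximation. A polylogarithmic number of oscillators, damped by a thermal absorber, yields a completely positive jump process with exact microscopic reversibility. This process reproduces the correlated equilibrium state, the multi-time statistics and the rate constants of the underlying Hamiltonian to any prescribed accuracy. The accuracy is not limited by the coupling strength, as it is for weak coupling equations with detailed balance. Unlike earlier exact stochastic methods used for path sampling, the process also admits backward shooting, and its trajectories are measurement records with well-defined committors at every time.

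The result has several limitations. The jump record describes measurements on the auxiliary modes, so the committor of an individual wavefunction depends on the embedding, whereas the probabilities in Eq.~\eqref{eq:history} do not, to within $\varepsilon$. The error bound holds up to a chosen time $\tobs$, although the number of modes depends on that time only logarithmically. The proof uses a nonzero temperature and an exponential cutoff, and does not cover a pure Drude spectral density. We have not bounded the mixing time of the Monte Carlo chain, and the bound on the Hilbert space dimension is quasipolynomial, so we make no claim of a computational speedup.

The constants in the construction are also far from optimal, and we have not tested it numerically. However, Eq.~\eqref{eq:rev} holds for any frequencies, couplings and positive semidefinite $G$, while the accuracy is governed by Eqs.~\eqref{eq:R1} and \eqref{eq:R2}, which involve only $N\times N$ matrices. These two conditions can therefore serve as targets for fitting smaller sets of modes, with no risk of losing reversibility.

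\end{document}
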